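\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{label=$\circ$,leftmargin=0.6cm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
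\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\red}[1]{[#1]^{\mathrm{red}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title[MCF via Hecke operators]{Multiple cover formulas for abelian surfaces via Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiple cover formula for the reduced Gromov--Witten cycles of abelian surfaces, for all genera, effective curve classes and insertions. The formula was conjectured by Oberdieck and first proved by Blomme and Carocci. Our proof has three ingredients: deformation invariance; a Noether--Lefschetz formula for the product of an elliptic curve with a pencil of cubics; and the quasimodularity of the Gromov--Witten cycles of an elliptic curve, due to Oberdieck and Pixton. The sum over the divisors of the curve class arises as a Hecke operator.
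\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Reduced Gromov--Witten cycles and multiple covers}

\subsubsection{Abelian surfaces}

Let $A$ be a complex abelian surface and let $\beta\in H_2(A,\ZZ)\simeq H^2(A,\ZZ)$ be an \emph{effective} class, by which we mean the class of a non-zero effective curve. The holomorphic $2$-form of $A$ makes the virtual class of the space of stable maps $\M_{g,n}(A,\beta)$ vanish. Curves are counted instead with the \emph{reduced} class $\red{\M_{g,n}(A,\beta)}$, which has dimension $g+n$ \cite{BL,KL,BOPY}.

Assume $2g-2+n>0$, and let $\ev$ and $\ft$ be the maps from $\M_{g,n}(A,\beta)$ to $A^n$ and to $\Mbar_{g,n}$. For $\gamma\in H^*(A^n)$ and $\alpha\in H^*(\Mbar_{g,n})$, with rational or complex coefficients, the reduced GW-cycles and GW-invariants are
\[
\gen{\gamma}_{g,\beta}=\ft_*\big(\ev^*\gamma\cap\red{\M_{g,n}(A,\beta)}\big)\in H^*(\Mbar_{g,n}),
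\qquad
\gen{\alpha;\gamma}_{g,\beta}=\int_{\Mbar_{g,n}}\alpha\cup\gen{\gamma}_{g,\beta}.
\]
They are zero for a non-zero class $\beta$ that is not effective. Insertions are taken homogeneous, and $\deg$ denotes half the cohomological degree.

\subsubsection{The multiple cover formula}

Call an isomorphism $\varphi\colon H^1(A,\CC)\to H^1(A',\CC)$ \emph{unimodular} if $\bigwedge^4\varphi$ sends the point class of $A$ to that of $A'$. We also write $\varphi$ for the induced ring isomorphisms $H^*(A^n,\CC)\to H^*(A'^n,\CC)$. The multiple cover formula (MCF) expresses every invariant through those of \emph{primitive} classes, that is, classes of divisibility $1$. It was proposed by Oberdieck \cite{O1}, on the model of a conjecture for K3 surfaces \cite{OPa1}.

\begin{conj}\label{conj}
For each $k|\beta$, let $A_k$ be an abelian surface, possibly $A$ itself, and let $\varphi_k\colon H^1(A,\CC)\to H^1(A_k,\CC)$ be a unimodular isomorphism such that $\varphi_k(\beta/k)$ is a primitive effective class. Then
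\[
\gen{\alpha;\gamma}_{g,\beta}=\sum_{k|\beta}k^{3g-3+n-\deg\alpha}\gen{\alpha;\varphi_k(\gamma)}_{g,\varphi_k(\beta/k)}.
\]
\end{conj}

This is now a theorem of Blomme and Carocci \cite{BC}, and our purpose is to give a simpler proof. Earlier results are listed below.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Case} & \textbf{Method} & \textbf{Reference}\\ \hline
genus $2$ counts & polarized isogenies & \cite{BOPY}\\ \hline
point insertions & tropical curves & \cite{Bl1,Bl2}\\ \hline
all insertions & correlated invariants & \cite{BC}\\ \hline
points and a $\lambda$-class & stable pairs & \cite{OPa2}\\ \hline
all descendents, conditionally & stable pairs & \cite{OPa2}\\ \hline
\end{tabular}
\end{center}

\subsubsection{Proof techniques}

Blomme and Carocci degenerate $A$ to a cycle of ruled surfaces. They prove a degeneration formula for the reduced class, refined by torsion data. They then pass from logarithmic invariants to a refined logarithmic double ramification cycle, and check an MCF on each term of a Pixton-type formula for that cycle. Vanishing cohomology requires a further argument. Oberdieck and Pandharipande \cite{OPa2} work with stable pairs. Their method also covers K3 surfaces, but in general it assumes a conjectural GW/PT correspondence for families of relative threefolds.

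The proof given here does neither. It shows that the MCF is forced by deformation invariance, once certain sums of reduced cycles are known to be quasimodular.

Several of the ideas we use come from earlier work. The relation between reduced invariants and Noether--Lefschetz numbers of a family is due to Maulik and Pandharipande \cite{MP}, and it was applied to imprimitive classes on K3 surfaces in \cite{KMPS}. Theorem~\ref{theo-NL} below combines that relation with the principle of Behrend's product formula \cite{Be}. Stable maps to elliptic curves are compared with Noether--Lefschetz loci of Jacobians in \cite{GL}. Hecke operators are used to restate the MCF for K3 geometries in \cite{BB,O1}. The closest work we know is \cite{O2}, where Oberdieck announces an implication in the opposite direction: the MCF implies the quasimodularity of the descendent series of the universal principally polarized abelian surface.

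\subsection{Elliptic curves and quasimodularity}

For an elliptic curve $E$ and $\gamma\in H^*(E^n,\QQ)$, put
\[
\gen{\gamma}^E_{g,a}=\ft_*\big(\ev^*\gamma\cap\vir{\M_{g,n}(E,a)}\big)\in H^*(\Mbar_{g,n},\QQ).
\]
Let $\QM_w$ be the weight $w$ part of the ring $\QQ[G_2,G_4,G_6]\subset\QQ[\![q]\!]$ of quasimodular forms for $SL_2(\ZZ)$, where $G_w$ is the Eisenstein series of weight $w$. Beyond the construction and deformation invariance of virtual and reduced classes, we use one result from Gromov--Witten theory.

\begin{theo}[Oberdieck--Pixton {\cite[Theorem 2 and Corollary 1]{OPi}}]\label{theo-OP}
For $2g-2+n>0$ and $\gamma\in H^{2s}(E^n,\QQ)$, we have
\[
\sum_{a\geqslant0}\gen{\gamma}^E_{g,a}\,q^a\in H^*(\Mbar_{g,n},\QQ)\otimes\QM_{2g-2+2s}.
\]
\end{theo}

This theorem, published in 2018, is about the ordinary virtual class of a curve, and involves no surface, reduced class or divisibility. Its proof rests on the polynomiality of the ordinary double ramification cycle. We use no result of \cite{BC}.

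\subsection{Strategy}

On a product $F\times E$ of elliptic curves, a curve class is a triple $(d,a,\xi)$, made of its degrees over $F$ and $E$ and a homomorphism $\xi\colon E\to F$. Its square is $2(da-\deg\xi)$. It is enough to prove the MCF when $\xi=0$.

\subsubsection{Strategy I: moving one factor}

We fix $E$ and let $F$ move in a pencil. We intersect, in $\Mbar_{g,n}$, the cycle of degree $d$ covers of the moving curve with the cycle of degree $a$ covers of $E$. The result is
\[
-\gen{\gamma}_{g,(d,a,0)}+\sum_{\xi\neq0}\gen{\gamma}_{g,(d,a,\xi)},
\]
where $\xi$ runs over the isogenies from $E$ to members of the pencil. By Theorem~\ref{theo-OP}, for fixed $d$ these sums are the coefficients of a quasimodular form.

\subsubsection{Strategy II: Hecke operators}

By deformation invariance, and up to a power of $d$, these sums only depend on $da$ and $\gcd(d,a)$. Together with quasimodularity, this forces the $d$-th form to be the $d$-th Hecke transform of the first one. In other words, the sums satisfy the MCF.

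\subsubsection{Strategy III: induction on the self-intersection}

The classes with $\xi\neq0$ have smaller square than $(d,a,0)$. They satisfy the MCF by induction, and hence so does the remaining term.

\subsection{Results}

\subsubsection{MCF for abelian surfaces}

We prove the formula for cycles.

\begin{theom}[\textbf{\ref{theo-MCF}}]
Let $\beta$ be an effective class on an abelian surface $A$, and let the $\varphi_k$ be as in Conjecture~\ref{conj}. For $2g-2+n>0$ and $\gamma\in H^*(A^n)$, we have
\[
\gen{\gamma}_{g,\beta}=\sum_{k|\beta}k^{2g-3+\deg\gamma}\gen{\varphi_k(\gamma)}_{g,\varphi_k(\beta/k)}\in H^*(\Mbar_{g,n}).
\]
In particular, Conjecture~\ref{conj} holds for every $\alpha\in H^*(\Mbar_{g,n})$.
\end{theom}

When $\beta$ is a polarization, this is the main theorem of \cite{BC}. We include the classes with $\beta^2=0$, which start the induction.

\subsubsection{Illustration}

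Take $n=g$ and $\gamma=\pt^{\otimes g}$. The forms in Strategy I then have weight $w=4g-2$. The factor $k^{w-1}$ in the Hecke operator is the factor $k^{4g-3}$ found in \cite{Bl1,Bl2}.

\subsection{Future directions}

The geometric part of the argument takes place in Chow groups, and it would be interesting to know how much of the MCF survives there. We make no claim about K3 surfaces, for which a substitute for the product structure would be needed.

\subsection{Plan of the paper}

\begin{itemize}
\item Section~\ref{sec-hecke} proves an abstract MCF for sequences of quasimodular forms.
\item Section~\ref{sec-reduced} writes the reduced class in terms of a Segre class and makes deformation invariance precise.
\item Section~\ref{sec-NL} states and proves the Noether--Lefschetz formula.
\item Section~\ref{sec-MCF} deduces the MCF.
\end{itemize}

\section{Counts with quasimodular generating series}\label{sec-hecke}

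This section involves no geometry. We fix an even weight $w>0$.

\subsection{Quasimodular forms and Hecke operators}

We recall two classical facts, for which we refer to \cite[Sections 4.1 and 5.3]{Za}. Put $q=e^{2\pi i\tau}$. First, for $f\in\QM_w$ there are $1$-periodic holomorphic functions $f_0=f,f_1,\dots,f_{w/2}$ on the upper half-plane such that
\begin{equation}\label{eq-transformation}
f\left(\frac{u\tau+v}{x\tau+y}\right)=\sum_j x^j(x\tau+y)^{w-j}f_j(\tau)
\qquad\text{for all }\begin{pmatrix}u&v\\x&y\end{pmatrix}\in SL_2(\ZZ).
\end{equation}
Second, the weight $w$ Hecke operators
\[
T_d\Big(\sum_{a\geqslant0}c(a)q^a\Big)=\sum_{a\geqslant0}\Big(\sum_{k|d,a}k^{w-1}c(da/k^2)\Big)q^a
\]
satisfy $T_{dd'}=T_dT_{d'}$ for coprime $d,d'$, and preserve $\QM_w$. The last property reduces to the case of modular forms. Indeed, with $D=q\frac{\mathrm d}{\mathrm dq}$, the space $\QM_w$ is spanned by series $D^jf$ where $f$ is modular or $f=G_2$. Moreover $T_dG_2$ is a multiple of $G_2$, and $T_dD=d\cdot DT_d$, each operator being taken in the appropriate weight.

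The next lemma is a quasimodular version of a classical fact about modular forms, see \cite{AL}.

\begin{lem}\label{lem-lacunary}
Let $p$ be a prime. If $f\in\QM_w$ is a power series in $q^p$, then $f=0$.
\end{lem}

\begin{proof}
Apply \eqref{eq-transformation} to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ at $\tau=p^2z$, and to $\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$ at $\tau=z-\frac1p$:
\[
f\Big(-\frac1{p^2z}\Big)=\sum_j(p^2z)^{w-j}f_j(p^2z),\qquad
f\Big(\frac1p-\frac1{p^2z}\Big)=\sum_jp^j(pz)^{w-j}f_j\Big(z-\frac1p\Big).
\]
Since $f$ has period $\frac1p$, the two sums are equal. Replace $z$ by $z+m$ with $m\in\ZZ$, divide by $m^w$ and let $m\to\infty$. We get $p^{2w}f(p^2z)=p^wf(z-\frac1p)$, that is, $f(z)=p^wf(p^2z)$. If $f\neq0$, the lowest terms of the two $q$-expansions must agree. Their exponents force the lowest term to be the constant one, and their coefficients then give $p^w=1$, which is absurd.
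\end{proof}

\subsection{An abstract multiple cover formula}

\begin{prop}\label{prop-hecke}
Let $H$ be a finite-dimensional $\QQ$-vector space, and let $\Phi(d,a)\in H$ be given for all integers $d\geqslant1$ and $a\geqslant0$. Assume that:
\begin{enumerate}[label=(\roman*)]
\item for each $d$, the series $\Phi_d=\sum_a\Phi(d,a)q^a$ lies in $H\otimes\QM_w$;
\item $\Phi(d,a)$ only depends on $da$ and $\gcd(d,a)$.
\end{enumerate}
Then, for all $d\geqslant1$ and $a\geqslant0$,
\[
\Phi(d,a)=\sum_{k|d,a}k^{w-1}\Phi(1,da/k^2).
\]
\end{prop}

\begin{proof}
The claim is that $\Phi_d=T_d\Phi_1$. We argue by induction on $d$, the case $d=1$ being trivial. Write $d=p^ed'$ with $p$ prime, $e\geqslant1$ and $p\nmid d'$. If $p\nmid a$, the $q^a$-coefficient of $T_{p^e}\Phi_{d'}$ is $\Phi(d',p^ea)$. By (ii) this equals $\Phi(d,a)$, since $\gcd(d',p^ea)=\gcd(d',a)=\gcd(d,a)$. So $\Phi_d-T_{p^e}\Phi_{d'}\in H\otimes\QM_w$ is a power series in $q^p$, and it vanishes by Lemma~\ref{lem-lacunary}. Hence $\Phi_d=T_{p^e}T_{d'}\Phi_1=T_d\Phi_1$.
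\end{proof}

\section{Recollections on reduced classes}\label{sec-reduced}

In this section and the next one, we fix $g\geqslant1$ and $n\geqslant1$ and drop them from the notation. We write $\Mbar=\Mbar_{g,n}$, with universal curve $\pi$, markings $x_1,\dots,x_n$ and Hodge bundle $\EE$. Stacks are Deligne--Mumford and of finite type over $\CC$, and Chow groups have rational coefficients.

\subsection{Obstruction bundles}

Let $u\colon X\to Y$ be a finite unramified morphism. \'Etale locally it is a closed immersion, so it has a normal cone $C_{X/Y}$ and a conormal sheaf $\N_{X/Y}=h^{-1}(\LL_{X/Y})$, while $h^0(\LL_{X/Y})=0$.

\begin{defi}
An \emph{obstruction bundle} for $u$ is a vector bundle $V$ on $X$ with a morphism $V^\vee[1]\to\LL_{X/Y}$ such that $V^\vee\to\N_{X/Y}$ is surjective.
\end{defi}

This is a perfect obstruction theory in the sense of \cite{BF}. It embeds $C_{X/Y}$ in $V$, and for every $Y'\to Y$ it defines a virtual pull-back $u_V^!\colon A_*(Y')\to A_{*-\rk V}(X\times_YY')$. Virtual pull-backs commute with proper push-forward, flat pull-back, Chern classes and Gysin maps \cite[Section 4]{Ma}. We need two further properties.

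\begin{enumerate}[label=(V\arabic*),leftmargin=1.1cm]
\item\label{V1} If a cone $C$ of pure dimension $m$ is supported in a vector bundle $V$, its intersection with the zero section is $\{c(V)\cap s(C)\}_{m-\rk V}$, where $s$ is the Segre class \cite[Example 4.1.8]{Fu}. In particular, for $Y$ smooth of dimension $m$,
\[
u_V^![Y]=\{c(V)\cap s(C_{X/Y})\}_{m-\rk V}.
\]
\item\label{V2} Let $v\colon Y\to W$ be finite and unramified, with obstruction bundle $U$. If $V^\vee[1]\to\LL_{X/Y}$ factors through $\LL_{X/W}$, then $V\oplus u^*U$ is an obstruction bundle for $vu$, and $(vu)^!_{V\oplus u^*U}=u_V^!v_U^!$. This is \cite[Theorem 4.8]{Ma}, because the factorization maps the split triangle of obstruction theories to the triangle $u^*\LL_{Y/W}\to\LL_{X/W}\to\LL_{X/Y}$.
\end{enumerate}

\subsection{Pointed maps and the reduced class}

Let $G$ be an elliptic curve or an abelian surface. As $G$ contains no rational curve, the source of a stable map to $G$ is a stable curve. Let $Q(G,\beta)\subset\M_{g,n}(G,\beta)$ be the stack of \emph{pointed} maps, those which send $x_1$ to $0$. Translation gives an isomorphism $\M_{g,n}(G,\beta)\simeq G\times Q(G,\beta)$. The morphism $\ft\colon Q(G,\beta)\to\Mbar$ is proper and representable. It is unramified since $H^0(C,\OO(-x_1))=0$, and it is therefore finite.

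The obstruction theory of $\M_{g,n}(G,\beta)$ relative to $\Mbar$ is dual to
\[
R\pi_*\OO\otimes\Lie G=(\OO\otimes\Lie G)\oplus(\EE^\vee\otimes\Lie G)[-1].
\]
The first summand is the tangent bundle of the factor $G$. So the obstruction theory embeds the cone $G\times C_{Q(G,\beta)/\Mbar}$ in $\EE^\vee\otimes\Lie G$, and the virtual class is the intersection of this cone with the zero section.

When $G=A$ is a surface and $\beta\neq0$, the holomorphic $2$-form gives a surjection $\EE^\vee\otimes\Lie A\to\OO$ whose kernel contains the support of the cone. The reduced class is the intersection of the cone with the zero section of this kernel \cite{KL,BOPY}. The kernel has rank $2g-1$ and total Chern class $c(\EE^\vee)^2$.

By \ref{V1}, the virtual class of an elliptic curve and the reduced class of an abelian surface are thus the products of $[G]$ with
\begin{align}
\vir{Q(E,a)}&=\{c(\EE^\vee)\cap s(C_{Q(E,a)/\Mbar})\}_{2g-3+n},\label{eq-vir}\\
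\red{Q(A,\beta)}&=\{c(\EE^\vee)^2\cap s(C_{Q(A,\beta)/\Mbar})\}_{g-2+n}.\label{eq-red}
\end{align}
Let $\mathrm{act},\mathrm{pr}\colon G\times G^n\to G^n$ be the diagonal action and the projection. For $\gamma\in H^*(G^n)$, put $\bar\gamma=\mathrm{pr}_*\mathrm{act}^*\gamma$, a class of degree $\deg\gamma-\dim G$. Integrating over $G$ gives
\begin{equation}\label{eq-pointed}
\gen{\gamma}^E_a=\ft_*\big(\ev^*\bar\gamma\cap\vir{Q(E,a)}\big),\qquad
\gen{\gamma}_\beta=\ft_*\big(\ev^*\bar\gamma\cap\red{Q(A,\beta)}\big).
\end{equation}

\begin{rem}
Formulas \eqref{eq-vir} and \eqref{eq-red} are instances of Siebert's observation \cite{Si} that a virtual class only depends on the $K$-theory class of the obstruction theory. Thanks to them, we will only have to compare ranks and Chern classes, and never two obstruction theories.
\end{rem}

\subsection{Deformation invariance}

Reduced GW-cycles are constant in connected families of polarized abelian surfaces along which the curve class stays effective \cite[Section 1]{BOPY}. We use this in the following form. For polarizations the argument is well known, see for instance \cite[Section 1.1]{BC}.

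\begin{lem}\label{lem-invariance}
Let $\beta,\beta'$ be effective classes on $A,A'$ with the same square and the same divisibility.
\begin{enumerate}[label=(\roman*)]
\item There is a unimodular isomorphism $H^1(A,\ZZ)\to H^1(A',\ZZ)$ sending $\beta$ to $\beta'$.
\item If $\varphi\colon H^1(A,\CC)\to H^1(A',\CC)$ is unimodular and $\varphi(\beta)=\beta'$, then $\gen{\gamma}_\beta=\gen{\varphi(\gamma)}_{\beta'}$ for all $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be the divisibility and write $\beta^2=2da$, with $a\geqslant0$. By the normal form of integral alternating forms, $\beta=d\,e_1\wedge e_2+a\,e_3\wedge e_4$ in some oriented basis of $H^1(A,\ZZ)$. This proves (i).

For (ii), suppose first that $\varphi$ is integral. We may then view $A$ and $A'$ as two complex structures on one oriented real torus $\Lambda_\RR/\Lambda$, with $\beta=\beta'$. We must join them by a chain of families as above. If $\beta^2>0$, both lie in the Siegel half-space of complex structures polarized by $\beta$, which is connected.

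If $\beta^2=0$, then $\beta$ is a multiple of the class of an elliptic subgroup. Its lattice spans an oriented plane $W\subset\Lambda_\QQ$ that only depends on $\beta$. Every complement $W'\subset\Lambda_\QQ$ of $W$ inherits an orientation. Let $D(W')$ be the set of complex structures for which $W_\RR$ and $W'_\RR$ are complex lines with these orientations. It is a product of two upper half-planes, and it parametrizes a family of the required kind. By Poincar\'e's reducibility theorem, each of our two complex structures lies in some $D(W')$. The complements form an affine space under $\Hom(\Lambda_\QQ/W,W)$. If $u$ is an element of this space with $\det u>0$, then $D(W')$ meets $D(W'+u)$, because $u$ is complex linear for suitable complex structures. Finally, in oriented bases any $u$ is the sum of $u+t\,\mathrm{Id}$ and $-t\,\mathrm{Id}$, and both have positive determinant for large $t\in\QQ$. This gives the chain.

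By (i) and the integral case, it remains to treat $(A',\beta')=(A,\beta)$, with $\varphi$ in the stabilizer of $\beta$ in $SL(H^1(A,\CC))$. This group is $\operatorname{Sp}_4(\CC)$ if $\beta^2>0$, and $(SL_2(\CC)\times SL_2(\CC))\ltimes\CC^4$ if $\beta^2=0$. In both cases it is generated by subgroups $\{1+tR:t\in\CC\}$, with $R$ an integral matrix of square zero. For $\varphi=1+tR$, the desired identity is polynomial in $t$ and holds for $t\in\ZZ$, so it holds for all $t$.
\end{proof}

\subsection{Invariant insertions}

For an elliptic curve $F$, call a class in $H^*(F^n,\QQ)$ \emph{invariant} if it is fixed by $SL(H^1(F,\QQ))$. Invariant classes have even cohomological degree. The invariant classes of two elliptic curves are canonically identified, through any orientation-preserving isomorphism of the underlying real tori. Such isomorphisms commute with $\gamma\mapsto\bar\gamma$. As $SL_2(\ZZ)$ is Zariski dense in $SL_2$, it follows that $\bar\gamma$ is invariant when $\gamma$ is.

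\begin{lem}\label{lem-divisors}
Every invariant class is a polynomial in the classes of the divisors $\{y_i=0\}$ and $\{y_i=y_j\}$ of $F^n$.
\end{lem}

\begin{proof}
By the first fundamental theorem of invariant theory, the invariants of $SL_2$ in a tensor power of $H^1(F)$ are spanned by products of copies of the symplectic tensor. So the ring of invariant classes is generated by the point classes $[y_i=0]$ and by the symplectic tensors in positions $i\neq j$. Up to sign, the latter are $[y_i=y_j]-[y_i=0]-[y_j=0]$.
\end{proof}

\section{Noether--Lefschetz formula}\label{sec-NL}

In this section we express a signed sum of reduced cycles through the GW-cycles of an elliptic curve $E$, which is fixed from now on. The formula is stated in Section~\ref{sec-NL-statement} and proved in the subsections that follow it.

\subsection{Preliminaries to the formula}

\subsubsection{Curve classes on a product}

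For an elliptic curve $F$, the K\"unneth decomposition gives
\[
\operatorname{NS}(F\times E)=\ZZ[F]\oplus\ZZ[E]\oplus\Hom(E,F).
\]
The last coordinate of a class is the homomorphism that it induces as a correspondence, and the last summand lies in $H^1(F)\otimes H^1(E)$. We write classes as triples $(d,a,\xi)$. Such a class has square $2(da-\deg\xi)$, and it is divisible by $k$ if and only if $d$, $a$ and $\xi$ are. For $d\geqslant1$, it is effective if and only if $\deg\xi\leqslant da$. We abbreviate $Q(F\times E,(d,a,\xi))$ to $Q(d,a,\xi)$.

\subsubsection{The Hesse pencil}

Blow up the nine base points of the pencil of plane cubics spanned by $x^3+y^3+z^3$ and $xyz$. This gives an elliptic surface over $B=\PP^1$, and we take an exceptional curve as zero section. Over the complement $B^\circ$ of four points, the \emph{cusps}, it is the universal elliptic curve with symplectic level $3$ structure. The fibers over the cusps are triangles.

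Let $\F\to B$ be the identity component of the smooth locus. It is a semi-abelian scheme, with fiber an elliptic curve $F_b$ over $b\in B^\circ$ and $\mathbb G_m$ over a cusp. The zero section is a $(-1)$-curve, so
\begin{equation}\label{eq-lie}
\Lie\F\simeq\OO_B(-1).
\end{equation}

\begin{defi}
Fix a point $b_0\in B^\circ$. Let $\I$ be the set made of all pairs $(b,\xi)$ with $b\in B^\circ$ and $\xi\colon E\to F_b$ an isogeny, together with the single pair $(b_0,0)$. We denote a pair simply by $\xi$, so that $(d,a,\xi)$ is a class on $F_b\times E$. We set $\epsilon(0)=-1$, and $\epsilon(\xi)=1$ for $\xi\neq0$.
\end{defi}

An element of $\I$ of degree $m\geqslant1$ amounts to a subgroup $K\subset E$ of order $m$ and a level structure on $E/K$. So there are $24\sigma(m)$ of them, where $\sigma(m)=\sum_{k|m}k$.

\subsection{Statement of the formula}\label{sec-NL-statement}

\begin{theo}\label{theo-NL}
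Let $d\geqslant1$ and let $\gamma_F$ be an invariant class, viewed on every $F_b^n$. There is a class $\Xi\in H^*(\Mbar,\QQ)$ such that, for all $a\geqslant0$ and all invariant $\gamma_E\in H^*(E^n,\QQ)$,
\[
\sum_{\xi\in\I}\epsilon(\xi)\gen{\gamma_F\otimes\gamma_E}_{(d,a,\xi)}=\Xi\cup\gen{\gamma_E}^E_a.
\]
\end{theo}

The sum is finite, since only the $\xi$ with $\deg\xi\leqslant da$ contribute. We will not need to know $\Xi$, only that it is independent of $a$.

\begin{expl}
Let $g=n=1$ and $\gamma_F=\gamma_E=\pt$, and identify $H^2(\Mbar_{1,1},\QQ)$ with $\QQ$. The cycle $\gen{\pt}_\beta$ equals $\sum_{k|\beta}k$ if $\beta$ is effective of square zero, and vanishes otherwise. We have $\gen{\pt}^E_a=\sigma(a)$ for $a\geqslant1$ and $\gen{\pt}^E_0=-\frac1{24}$, and here $\Xi=24\sigma(d)$. For $a=0$, both sides of the formula equal $-\sigma(d)$. For $a\geqslant1$, the formula is the classical identity
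\[
\sum_{k|d,a}k\,\sigma(da/k^2)=\sigma(d)\sigma(a).
\]
\end{expl}

\subsection{Obstruction bundles from Jacobians}

Let $J\to\Mbar$ be the identity component of the relative Picard scheme of the universal curve. It is a semi-abelian scheme with $\Lie J=\EE^\vee$.

Let $C\to T$ be a family of stable curves. Since $E=\Pic^0(E)$, a pointed map $h\colon C\to E$ is the same as a line bundle on $C\times E$, trivialized compatibly along $x_1\times E$ and $C\times0$. Exchanging the roles of the factors, it is the same as a pointed map $h^*\colon E_T\to J_T$. Such a map is a homomorphism by rigidity \cite[Corollary 6.4]{MFK}. Thus $\bigsqcup_aQ(E,a)$ is the space of pointed maps from the fixed curve $E$ to the fibers of $J$.

The standard obstruction theory of this space of maps \cite[Section 6]{BF} is dual to $R\Gamma(E,\OO(-0))\otimes\Lie J\simeq\Lie J[-1]$. It makes $\Lie J$ an obstruction bundle for the forgetful map
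\[
\rho\colon Q(E,a)\to\Mbar.
\]
We write $\rho^!$ for the associated virtual pull-back. By \ref{V1} and \eqref{eq-vir},
\begin{equation}\label{eq-rho}
\rho^![\Mbar]=\vir{Q(E,a)}.
\end{equation}

\begin{lem}\label{lem-prym}
Let $Y$ be a stack over $\Mbar\times B$, with homomorphisms $i\colon\F_Y\to J_Y$ and $p\colon J_Y\to\F_Y$ such that $p\circ i$ is multiplication by $d$. Let $X=Y\times_{\Mbar}Q(E,a)$, and let $X_0\subset X$ be the substack where $p\circ h^*\colon E_X\to\F_X$ vanishes.
\begin{enumerate}[label=(\roman*)]
\item The substack $X_0$ is open and closed, and contains every point lying over a cusp.
\item The direct summand $P=\ker(\Lie p)$ of $\Lie J_Y=P\oplus\Lie\F_Y$ is an obstruction bundle for $X_0\to Y$. Its virtual pull-back $\rho_P^!$ satisfies
\[
\rho^!(\zeta)|_{X_0}=c_1(\Lie\F)\cap\rho_P^!(\zeta)\qquad\text{for all }\zeta\in A_*(Y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
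(i) By the rigidity lemma \cite[Proposition 6.1]{MFK}, a homomorphism $E_T\to\F_T$ over a connected scheme $T$ is zero as soon as it is zero on one fiber. Over a cusp, every homomorphism $E\to\mathbb G_m$ is zero.

(ii) The splitting is given by $\frac1d\Lie i$. \'Etale locally, $X_0$ is a closed subscheme of an affine scheme $Y$, with ideal $I$. The surjection $(\Lie J)^\vee\to I/I^2$ is an element of $\Lie J\otimes I/I^2$. This element is the obstruction to extending the pointed map $h^*$ from $X_0$ to the thickening defined by $I^2$. By functoriality of obstruction classes, its image in $\Lie\F\otimes I/I^2$ is the obstruction to extending $p\circ h^*$. But $p\circ h^*$ is the zero map, which does extend.

Hence the summand $(\Lie\F)^\vee$ maps to zero in $\N_{X_0/Y}$, and the summand $P^\vee$ surjects onto it. The cones that define $\rho^!$ on $X_0$ therefore lie in $P$. Their intersections with the zero sections of $\Lie J$ and of $P$ differ by the Euler class of $\Lie J/P\simeq\Lie\F$.
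\end{proof}

\subsection{Reduced classes in the family}

Let $\Q$ be the stack of pointed stable maps $f\colon C\to F_b$ of degree $d$, where $b$ varies in $B^\circ$. As before, the morphism $v\colon\Q\to\Mbar\times B^\circ$ is finite and unramified. Its standard obstruction bundle is $R^1\pi_*\OO(-x_1)\otimes\Lie\F=\EE^\vee\otimes\Lie\F$, and we put $\vir{\Q}=v^![\Mbar\times B^\circ]$.

Over $\Q$ we have the pull-back $f^*\colon\F\to J$ and the norm $f_*\colon J\to\F$. The norm sends $\OO(\sum m_jy_j)$, for smooth points $y_j$, to $\sum m_jf(y_j)$. Over an arbitrary base, it is the Deligne pairing with the pull-back of the Poincar\'e bundle of $\F$. The composite $f_*f^*$ is multiplication by $d$ on each fiber, hence everywhere by rigidity. So Lemma~\ref{lem-prym} applies to $Y=\Q$. We write
\[
\X_0\subset\X=\Q\times_{\Mbar}Q(E,a)
\]
for the resulting stacks, and $\iota$ for the inclusion of $b_0$ in $B$.

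The fiber of $\X$ over $b\in B^\circ$ parametrizes the pointed stable maps $(f,h)\colon C\to F_b\times E$ of degrees $d$ and $a$. The class of such a map is $(d,a,f_*h^*)$. This fiber is therefore the disjoint union of the $Q(d,a,\xi)$ for $\xi\in\Hom(E,F_b)$. In particular, the fiber of $\X_0$ over $b_0$ is $Q(d,a,0)$.

\begin{lem}\label{lem-components}
We have the following.
\begin{enumerate}[label=(\roman*)]
\item As a stack, $\X\setminus\X_0$ is the disjoint union of the $Q(d,a,\xi)$ for $\xi\in\I\setminus\{0\}$. On each of them, $\rho^!\vir{\Q}$ restricts to $\red{Q(d,a,\xi)}$.
\item We have $\rho_P^!\,\iota^!\vir{\Q}=\red{Q(d,a,0)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The obstruction bundle of $\X\to\Q$ is pulled back from that of $\rho$. So the morphism $(\Lie J)^\vee[1]\to\LL_{\X/\Q}$ factors through $\LL_{\X/\Mbar\times B^\circ}$. The same holds for the summand $P^\vee$ on $\X_0$, and after restriction to $b_0$. We may thus use \ref{V2} in both parts.

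(i) Let $T$ be a connected scheme over $\X\setminus\X_0$. Then $f_*h^*\colon E_T\to\F_T$ is an isogeny, say of degree $m$. Its kernel is a finite \'etale subgroup of $E[m]\times T$, so it equals $K\times T$ for some $K\subset E$. Hence $\F_T\simeq(E/K)\times T$ is constant, and so is its level structure. Since $B^\circ$ is a fine moduli space, $T\to B^\circ$ factors through a reduced point $b$. This proves the first claim.

By \ref{V2}, the restriction of $\rho^!v^![\Mbar\times B^\circ]$ to $Q=Q(d,a,\xi)$ is the virtual pull-back of $[\Mbar\times B^\circ]$ for an obstruction bundle isomorphic to $\EE^\vee\oplus\EE^\vee$. It has dimension $(3g-2+n)-2g=g-2+n$. As $Q$ maps to $\Mbar\times\{b\}$, we have $C_{Q/\Mbar\times B^\circ}=C_{Q/\Mbar}\times\mathbb A^1$, and this cone has the same Segre class as $C_{Q/\Mbar}$. So \ref{V1} gives the right-hand side of \eqref{eq-red}.

(ii) The class $\iota^!\vir{\Q}$ is the virtual pull-back of $[\Mbar]$ to $Q(F_{b_0},d)$, with obstruction bundle $\EE^\vee$. By \ref{V2}, the class $\rho_P^!\iota^!\vir{\Q}$ is the virtual pull-back of $[\Mbar]$ to $Q(d,a,0)$, with obstruction bundle $P\oplus\EE^\vee$. Over $b_0$ we have $\EE^\vee\simeq P\oplus\OO$. So this bundle has rank $2g-1$ and total Chern class $c(\EE^\vee)^2$, and \ref{V1} again gives \eqref{eq-red}.
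\end{proof}

\subsection{Extension over the cusps}

The stack $\Q$ is not proper. We do not need a modular compactification of it, because Lemma~\ref{lem-prym} only involves the homomorphisms $f^*$ and $f_*$.

\begin{lem}\label{lem-compactification}
Let $\nu\colon Z^\circ\to\Q$ be the normalization of $\Q_{\mathrm{red}}$. There is a normal stack $Z$, finite over $\Mbar\times B$, whose part over $B^\circ$ is dense and equal to $Z^\circ$. Moreover, $f^*$ and $f_*$ extend to homomorphisms $\F_Z\to J_Z\to\F_Z$ whose composite is multiplication by $d$.
\end{lem}

\begin{proof}
The morphism $Z^\circ\to\Mbar\times B$ is representable, separated and quasi-finite. By Zariski's main theorem, $Z^\circ$ is a dense open substack of a stack $Z$ finite over $\Mbar\times B$, which we may take to be normal. Since $Z^\circ$ is proper over $B^\circ$, it is the whole preimage of $B^\circ$.

Over a normal noetherian scheme, a homomorphism between two semi-abelian schemes that is defined over a dense open subset of the base extends uniquely to the whole base \cite[Proposition I.2.7]{FC}. We apply this on \'etale charts of $Z$. By uniqueness, the extensions glue and their composite is still multiplication by $d$.
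\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-NL}]
By Lemma~\ref{lem-divisors}, we can write $\bar\gamma_F$ and $\bar\gamma_E$ as polynomials in the divisors $\{y_i=0\}$ and $\{y_i=y_j\}$. These are also Cartier divisors on the $n$-th fiber power of $\F$ over $B^\circ$. So $\ev^*\bar\gamma_F$ and $\ev^*\bar\gamma_E$ act on the Chow groups of stacks over $\Q$ and over $Q(E,a)$ respectively. Note that $\overline{\gamma_F\otimes\gamma_E}=\bar\gamma_F\otimes\bar\gamma_E$.

Restriction from $Z$ to $Z^\circ$ is surjective on Chow groups. So is $\nu_*$, since $\nu$ is finite and surjective. We can thus choose $\zeta\in A_*(Z)$ with
\begin{equation}\label{eq-zeta}
\nu_*(\zeta|_{Z^\circ})=\ev^*\bar\gamma_F\cap\vir{\Q}.
\end{equation}
Let $\Xi$ be the push-forward of $\zeta$ to $\Mbar$. It depends neither on $a$ nor on $\gamma_E$.

Let $X=Z\times_{\Mbar}Q(E,a)$, which is proper. We compute in two ways the push-forward to $\Mbar$ of the class
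\[
\ev^*\bar\gamma_E\cap\rho^!\zeta\in A_*(X).
\]
First push forward to $Q(E,a)$. Since $\Mbar$ is smooth and $\rho^!$ commutes with proper push-forward and Gysin maps, $\rho^!\zeta$ is sent to $\rho^!\Xi=\rho^*\Xi\cap\rho^![\Mbar]$. By \eqref{eq-rho}, \eqref{eq-pointed} and the projection formula, the result in $\Mbar$ is $\Xi\cup\gen{\gamma_E}^E_a$.

For the second computation, we apply Lemma~\ref{lem-prym} to $Y=Z$, and split $X$ into $X_0$ and its complement.
\begin{itemize}
\item The complement lies over $B^\circ$, and is the preimage of $\X\setminus\X_0$ under $\nu$. By \eqref{eq-zeta} and Lemma~\ref{lem-components}(i), this part of $\rho^!\zeta$ pushes forward along $\nu$ to
\[
\sum_{\xi\neq0}\ev^*\bar\gamma_F\cap\red{Q(d,a,\xi)}.
\]
\item On $X_0$, Lemma~\ref{lem-prym}(ii) and \eqref{eq-lie} give
\[
\rho^!\zeta=c_1(\OO_B(-b_0))\cap\rho_P^!\zeta=-\iota_*\iota^!\rho_P^!\zeta=-\iota_*\rho_P^!\iota^!\zeta.
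\]
The class $\iota^!\zeta$ only depends on $\zeta|_{Z^\circ}$. By \eqref{eq-zeta} and Lemma~\ref{lem-components}(ii), the class $-\rho_P^!\iota^!\zeta$ pushes forward along $\nu$ to
\[
-\ev^*\bar\gamma_F\cap\red{Q(d,a,0)}.
\]
\end{itemize}
We cap these two classes with $\ev^*\bar\gamma_E$ and push forward to $\Mbar$. By \eqref{eq-pointed}, their sum gives $\sum_\xi\epsilon(\xi)\gen{\gamma_F\otimes\gamma_E}_{(d,a,\xi)}$.
\end{proof}

\section{Multiple cover formula for abelian surfaces}\label{sec-MCF}

We now combine Theorem~\ref{theo-NL} with Proposition~\ref{prop-hecke}.

\begin{theo}\label{theo-MCF}
Let $\beta$ be an effective class on an abelian surface $A$, and let $2g-2+n>0$. For each $k|\beta$, let $\varphi_k\colon H^1(A,\CC)\to H^1(A_k,\CC)$ be a unimodular isomorphism such that $\varphi_k(\beta/k)$ is a primitive effective class on the abelian surface $A_k$. Then, for all $\gamma\in H^*(A^n)$,
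\begin{equation}\label{eq-MCF}
\gen{\gamma}_{g,\beta}=\sum_{k|\beta}k^{2g-3+\deg\gamma}\gen{\varphi_k(\gamma)}_{g,\varphi_k(\beta/k)}.
\end{equation}
Consequently, for all $\alpha\in H^*(\Mbar_{g,n})$,
\[
\gen{\alpha;\gamma}_{g,\beta}=\sum_{k|\beta}k^{3g-3+n-\deg\alpha}\gen{\alpha;\varphi_k(\gamma)}_{g,\varphi_k(\beta/k)}.
\]
\end{theo}

\begin{proof}
The second formula follows from the first, as all its terms vanish unless $\deg\alpha+\deg\gamma=g+n$.

\medskip

\textbf{$\bullet$ Step 0: reduction to products and invariant insertions.} If $g=0$, the moduli spaces are empty. If $n=0$, all the cycles vanish. Indeed, pull-back from $\Mbar_g$ to $\Mbar_{g,1}$ is injective and sends them to cycles with insertion $1$, which are zero by \eqref{eq-pointed} since $\bar1=0$. So we fix $g,n\geqslant1$.

By Lemma~\ref{lem-invariance}(ii), the right-hand side of \eqref{eq-MCF} does not depend on the choice of the $A_k$ and $\varphi_k$. By both parts of that lemma, the validity of \eqref{eq-MCF} for all $\gamma$ only depends on the square and the divisibility of $\beta$. Every effective class has the same square and divisibility as a class $(d,a,0)$ on $F_{b_0}\times E$, with $d\geqslant1$ and $a\geqslant0$.

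Such a class is fixed by $SL(H^1(F_{b_0}))\times SL(H^1(E))$. By Lemma~\ref{lem-invariance}(ii), both sides of \eqref{eq-MCF} are linear functions of $\gamma$ that are invariant under this group. By complete reducibility, it suffices to compare them on the classes fixed by the group. These are spanned by the products
\[
\gamma=\gamma_F\otimes\gamma_E,\qquad\deg\gamma_F=r,\quad\deg\gamma_E=s,
\]
with $\gamma_F$ and $\gamma_E$ invariant. We consider such a $\gamma$, viewed on every $(F_b\times E)^n$, and put $w=2g-2+2s$.

\medskip

\textbf{$\bullet$ Step 1: rewriting the MCF.} For $d\geqslant1$, $a\geqslant0$ and $\xi\in\I$, set
\[
N(d,a,\xi)=d^{s-r}\gen{\gamma}_{(d,a,\xi)}.
\]
For $t>0$, let $\chi_t$ be the unimodular automorphism of $H^1(F_b\times E,\CC)$ that acts by $t^{1/2}$ on $H^1(F_b)$ and by $t^{-1/2}$ on $H^1(E)$. The class $[F_b]$ is Poincar\'e dual to the point class of $E$, and conversely. Therefore
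\[
\chi_t(d,a,\xi)=(d/t,ta,\xi),\qquad\chi_t(\gamma)=t^{r-s}\gamma.
\]
This has two consequences. First, Lemma~\ref{lem-invariance}(ii) applied to $\chi_{d/d'}$ gives
\begin{equation}\label{eq-symmetry}
N(d,a,\xi)=N(d',a',\xi)\qquad\text{if }da=d'a'\text{ and }\gcd(d,a)=\gcd(d',a').
\end{equation}
Second, for an effective class $\beta=(d,a,\xi)$ we may take $\varphi_k=\chi_{d/k}$, which sends $\beta/k$ to the primitive effective class $(1,da/k^2,\xi/k)$. Since $k^{2g-3+r+s}(d/k)^{r-s}=d^{r-s}k^{w-1}$, formula \eqref{eq-MCF} for $\beta$ and $\gamma$ is equivalent to the vanishing of
\[
\Delta(d,a,\xi)=N(d,a,\xi)-\sum_{k|d,a,\xi}k^{w-1}N(1,da/k^2,\xi/k).
\]
If $(d,a,\xi)$ is not effective, every class that occurs here or in \eqref{eq-symmetry} has negative square. In that case \eqref{eq-symmetry} is trivial and $\Delta(d,a,\xi)=0$.

\medskip

\textbf{$\bullet$ Step 2: the MCF after summing over $\xi$.} We claim that, for all $d\geqslant1$ and $a\geqslant0$,
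\begin{equation}\label{eq-summed}
\sum_{\xi\in\I}\epsilon(\xi)\Delta(d,a,\xi)=0.
\end{equation}
If $s=0$, then $\bar\gamma_E=0$, and all the $N(d,a,\xi)$ vanish by \eqref{eq-pointed}. So assume $s\geqslant1$, which gives $w>0$. Put
\[
\Phi(d,a)=\sum_{\xi\in\I}\epsilon(\xi)N(d,a,\xi)\in H^*(\Mbar,\QQ).
\]
By Theorems~\ref{theo-NL} and~\ref{theo-OP}, for each $d$ the series $\sum_a\Phi(d,a)q^a$ is quasimodular of weight $w$. By \eqref{eq-symmetry}, $\Phi(d,a)$ only depends on $da$ and $\gcd(d,a)$. Proposition~\ref{prop-hecke} therefore gives
\[
\sum_{\xi\in\I}\epsilon(\xi)N(d,a,\xi)=\sum_{k|d,a}k^{w-1}\sum_{\xi'\in\I}\epsilon(\xi')N(1,da/k^2,\xi').
\]
The map $\xi'\mapsto k\xi'$ preserves $\epsilon$, and is a bijection from $\I$ onto the set of its elements divisible by $k$. Substituting $\xi=k\xi'$ on the right, we obtain \eqref{eq-summed}.

\medskip

\textbf{$\bullet$ Step 3: induction on the self-intersection.} Assume that \eqref{eq-MCF} holds, with all insertions, for every effective class of square less than $\beta^2$ on any abelian surface. This assumption is empty when $\beta^2=0$. By Steps 0 and 1, we have to show that $\Delta(d,a,0)=0$ when $2da=\beta^2$. Equation \eqref{eq-summed} reads
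\[
\Delta(d,a,0)=\sum_{\xi\in\I\setminus\{0\}}\Delta(d,a,\xi).
\]
For $\xi\neq0$, the class $(d,a,\xi)$ has square $2(da-\deg\xi)<\beta^2$. Either it is not effective, or the induction hypothesis applies to it. In both cases $\Delta(d,a,\xi)=0$. Hence $\Delta(d,a,0)=0$, which completes the proof.
\end{proof}

\end{document}
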